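\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\dw}{\mathrm{d}_{\mathcal{W}}}
\newcommand{\pam}{\mathrm{PAM}_n(m,\delta)}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Triangle counts via the compensator]{A short proof of the limit laws for triangle counts in linear preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

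\begin{abstract}
Dey and Terlov showed that the number of triangles in the preferential attachment model $\pam$ has a Gaussian limit for $\delta>0$ and an explicit non-Gaussian limit for $-m<\delta\le0$, with Wasserstein error $O(1/\sqrt{\log n})$. We give a short proof of their theorem. All three regimes follow from one $L^2$ expansion of the conditional expected number of triangles created by a new vertex. For $\delta<0$ the argument improves the error to $O(1/\log n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

Triangles are the basic measure of clustering in a network. In a growing network each triangle is created at a definite moment, the arrival of its youngest vertex. We show that counting triangles at that moment leads quickly to their fluctuations in the preferential attachment model, which goes back to Barab\'asi and Albert~\cite{BA99}.

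Fix an integer $m\ge2$ and a real number $\delta>-m$. The sequential model $\pam$ is the multigraph on $[n]=\{1,\dots,n\}$ built as follows.
\begin{itemize}
\item Vertices $1$ and $2$ are joined by $m$ parallel edges.
\item Each vertex $k\ge3$ sends $m$ edges to $[k-1]$, one after another. An edge chooses $v$ with probability proportional to $\deg(v)+\delta$, where the degree counts all edges placed so far.
\end{itemize}
Let $A_{ij}$ be the number of edges between $i$ and $j$. The number of triangles, counted with multiplicity, is
\[
T_n:=\sum_{1\le i<j<k\le n}A_{ij}A_{ik}A_{jk}.
\]

The mean of $T_n$ was studied, in this and closely related variants, by Bollob\'as and Riordan~\cite{BR03}, Eggemann and Noble~\cite{EN11}, and Garavaglia and Stegehuis~\cite{GS19}. It has order $\log n$ for $\delta>0$, order $(\log n)^3$ for $\delta=0$, and order $n^{|\delta|/(2m+\delta)}\log n$ for $\delta<0$. Dey and Terlov~\cite{DT26} then found the limiting distributions. Their limit theorem is the subject of this paper. We do not consider their separate result on the mean when $\delta$ varies with time.

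Throughout, $n\ge3$, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m$, $\delta$ and the order of the moment under consideration. The symbol $O_2(x)$ stands for a random variable whose $L^2$ norm is $O(x)$.

\subsection{Main results}
Write $\dw(X,Y):=\sup|\E h(X)-\E h(Y)|$, where the supremum is over $1$-Lipschitz functions $h$. Put
\[
c:=2m+\delta,\qquad \beta:=\frac{m+\delta}{c}\in(0,1),\qquad
\kappa:=\frac{\Gamma(2\beta)\,\Gamma(2\beta+1/c)}{\Gamma(\beta)\,\Gamma(\beta+1/c)}.
\]
Note that $2\beta-1=\delta/c$. Let $\psi_1:=1$, and let $\psi_t\sim\mathrm{Beta}(m+\delta,\,c(t-1)-m)$, $t\ge2$, be independent. For $i\ge1$ define
\begin{equation}\label{eq:bV}
b_i:=\frac{\E\psi_i^2}{\prod_{t=2}^{i}\E(1-\psi_t)^2},\qquad
V_i:=\frac{\psi_i^2}{\E\psi_i^2}\prod_{t=i+1}^\infty\frac{(1-\psi_t)^2}{\E(1-\psi_t)^2}.
\end{equation}
The normalizing quantities are
\[
s_n:=\begin{cases}
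\sqrt{\log n},&\delta>0,\\
\frac14(\log n)^2,&\delta=0,\\
\bigl(\frac{m}{|\delta|}-1\bigr)n^{|\delta|/c}\log n,&\delta<0,
\end{cases}
\qquad
\gamma:=\begin{cases}
\dfrac{m(m+\delta)}{\delta}\sqrt{\dfrac{(m-1)(m+\delta+1)}{2m+\delta}},&\delta>0,\\[2ex]
m^2(m-1)\kappa,&\delta\le0.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $m\ge2$ and $\delta>-m$. Then $\var(T_n)/s_n^2$ converges to a limit in $(0,\infty)$, and the following bounds hold.
\begin{enumerate}[\upshape(i)]
\item If $\delta>0$ and $Z$ is standard normal, then
\[
\dw\Bigl(\frac{T_n-\E T_n}{\gamma s_n},\,Z\Bigr)\lesssim\frac1{\sqrt{\log n}}.
\]
\item If $\delta=0$, then
\[
\dw\Bigl(\frac{T_n-\E T_n}{\gamma s_n},\,\sum_{i=1}^\infty b_i(V_i-1)\Bigr)\lesssim\frac1{\sqrt{\log n}}.
\]
\item If $-m<\delta<0$, then
\[
\dw\Bigl(\frac{T_n}{\gamma s_n},\,\sum_{i=1}^\infty b_iV_i\Bigr)\lesssim\frac1{\log n}.
\]
\end{enumerate}
The series in {\upshape(ii)} and {\upshape(iii)} converge in $L^2$.
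\end{thm}

This is \cite[Theorem~1.3]{DT26}, except that the rate stated there in (iii) is $1/\sqrt{\log n}$.

\begin{rem}
The theorem in~\cite{DT26} asserts only that some constant $\gamma$ exists. The values listed in the remark following it differ from ours by the factor $\sqrt{m+\delta}$ when $\delta>0$, and by the factor $\kappa$ when $\delta\le0$. As a check, our $\gamma^2$ for $\delta>0$ equals the coefficient of $\log n$ in the mean found in \cite[Proposition~1]{EN11} for a related variant, whose parameter corresponds to $\delta/m$.
\end{rem}

\subsection{Our techniques}
The proof in~\cite{DT26} conditions on the weights $\psi_t$ and centers every edge indicator. This splits $T_n$ into four terms, whose variances are estimated with the help of a diagram calculus. It then applies Stein's method of exchangeable pairs when $\delta>0$, and analyzes four families of remainders when $\delta\le0$.

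We instead write $T_n$ as a martingale plus its compensator $\sum_k\Lambda_k$, and estimate each $\Lambda_k$ separately. Three observations keep the argument short.
\begin{itemize}[leftmargin=*]
\item \emph{Bounded increments.} A vertex creates at most $m^3$ triangles on arrival, so the martingale has variance $O(\E T_n)$. For $\delta\le0$ this is negligible.
\item \emph{A linear compensator.} Given the weights, $\Lambda_k$ is a sum of independent variables. One variance bound and one algebraic identity yield an expansion of $\Lambda_k$ that holds for every $\delta$. H\"older's inequality takes care of all mixed moments.
\item \emph{Independent trials.} For $\delta>0$, the expansion shows that $\Lambda_k$ equals $\gamma^2/k$ up to a summable error. It follows that $T_n$ stays within bounded $L^1$ distance of a sum of independent Bernoulli variables.
\end{itemize}

Several ingredients come from earlier work. The urn representation is due to Berger, Borgs, Chayes and Saberi~\cite{BBCS14}, and was applied to subgraph counts in~\cite{GS19,DT26}. Beta moment computations like those of Section~\ref{sec:aux} appear in both of the latter papers, and the martingale products in~\eqref{eq:bV} are taken from~\cite{DT26}. Counting the triangles added at each step is a familiar way to compute their mean; see for example~\cite{ORS13}. The reduction of dependent trials to independent ones is Serfling's~\cite{Ser75}. Lemma~\ref{lem:double} is a simple instance of the bounds on multicyclic subgraphs in \cite[Lemma~3.2]{DT26} and, for uniform attachment, in~\cite{BHJL23}.

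Apart from textbook facts, we use two results without proof: the urn representation and the $L^1$ Berry--Esseen inequality for independent summands. Both are stated where they are needed.

\subsection{Organization}
Section~\ref{sec:decomp} introduces the decomposition, states the expansion of $\Lambda_k$, and collects moment bounds. Section~\ref{sec:expansion} proves the expansion. Sections~\ref{sec:pos} and~\ref{sec:nonpos} deduce Theorem~\ref{thm:main} for $\delta>0$ and $\delta\le0$, respectively. Section~\ref{sec:closing} comments on the rates.

\section{Martingale decomposition}\label{sec:decomp}

\subsection{Urn graph and martingale decomposition}
Let $\bpsi:=(\psi_t)_{t\ge1}$ and
\[
\theta_{ik}:=\psi_i\prod_{t=i+1}^{k-1}(1-\psi_t),\qquad 1\le i<k.
\]
Given $\bpsi$, let $v(k,\ell)$, for $k\ge2$ and $\ell\in[m]$, be independent with $\pr(v(k,\ell)=i\mid\bpsi)=\theta_{ik}$. Draw an edge from $k$ to each of $v(k,1),\dots,v(k,m)$. The urn representation (\cite[Theorem~2.1]{BBCS14}; see \cite[Theorem~5.10]{vdH24} for the full range $\delta>-m$) states that the resulting multigraph on $[n]$ has the law of $\pam$. We use this construction from now on.

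Let $\cF_k$ be generated by $\bpsi$ and all $v(j,\ell)$ with $j\le k$. For $k\ge3$, the number of triangles with youngest vertex $k$ is
\[
\xi_k:=\sum_{i,j:\,i<j<k}A_{ij}A_{ik}A_{jk}.
\]
Such a triangle consists of two of the $m$ edges sent by $k$ and one of the at most $m$ edges between their endpoints. Hence $\xi_k\le m^3$. Given $\cF_{k-1}$, the vector $(A_{ik})_{i<k}$ is multinomial, so
\begin{equation}\label{eq:Lambda}
\Lambda_k:=\E(\xi_k\mid\cF_{k-1})=m(m-1)\sum_{i,j:\,i<j<k}A_{ij}\theta_{ik}\theta_{jk}.
\end{equation}
We decompose
\begin{equation}\label{eq:doob}
T_n=M_n+\sum_{k=3}^n\Lambda_k,\qquad M_n:=\sum_{k=3}^n(\xi_k-\Lambda_k).
\end{equation}
Since $M_n$ is a centered martingale,
\begin{equation}\label{eq:M}
\E M_n^2=\sum_{k=3}^n\bigl(\E\xi_k^2-\E\Lambda_k^2\bigr)\le m^3\,\E T_n.
\end{equation}
The main estimate is the following.

\begin{thm}\label{thm:expansion}
Let $\eps:=\max\{\beta-\frac12,0\}$. For all $k\ge3$,
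\[
\Lambda_k=m^2(m-1)\beta\kappa\,k^{-2\beta}\bigl(L_k+O_2(k^\eps)\bigr),
\qquad\text{where}\quad L_k:=\sum_{i<k}b_iV_i\log(k/i).
\]
\end{thm}

\subsection{Auxiliary quantities}\label{sec:aux}
For $t\ge2$, the parameters of $\psi_t$ are $c\beta$ and $c(t-2+\beta)$. Thus, for every integer $p\ge1$,
\[
\E\psi_t^p=\prod_{r=0}^{p-1}\frac{\beta+r/c}{t-2+2\beta+r/c},\qquad
\E(1-\psi_t)^p=\prod_{r=0}^{p-1}\frac{t-2+\beta+r/c}{t-2+2\beta+r/c}.
\]
The first formula shows that $\norm{\psi_t}_p\asymp1/t$ and $\E\psi_t=\beta/t+O(t^{-2})$. The second, together with $\Gamma(k+x)/\Gamma(k+y)=k^{x-y}(1+O(1/k))$, gives for $k\ge2$
\begin{equation}\label{eq:P}
P_p(k):=\prod_{t=2}^{k-1}\E(1-\psi_t)^p=\kappa_p\,k^{-p\beta}\bigl(1+O(1/k)\bigr),\qquad
\kappa_p:=\prod_{r=0}^{p-1}\frac{\Gamma(2\beta+r/c)}{\Gamma(\beta+r/c)}.
\end{equation}
As $P_p(k)>0$, we have $P_p(k)\asymp k^{-p\beta}$. Since $\kappa_2=\kappa$ and $b_i=\E\psi_i^2/P_2(i+1)$, we also have
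\begin{equation}\label{eq:b}
\kappa b_i=\beta(\beta+1/c)\,i^{2\beta-2}\bigl(1+O(1/i)\bigr).
\end{equation}

\begin{lem}\label{lem:moments}
For $1\le i<k$ and every integer $p\ge1$,
\[
\norm{\theta_{ik}}_p\lesssim i^{\beta-1}k^{-\beta}
\qquad\text{and}\qquad
\Bigl\Vert\sum_{j=i+1}^{k-1}\psi_j-\beta\log(k/i)\Bigr\Vert_4\lesssim i^{-1/2}.
\]
\end{lem}

\begin{proof}
The first bound follows from $\E\theta_{ik}^p=\E\psi_i^p\cdot P_p(k)/P_p(i+1)$. The sum in the second has mean $\beta\log(k/i)+O(1/i)$. By independence, its fourth central moment is $\lesssim\sum_{j>i}j^{-4}+(\sum_{j>i}j^{-2})^2\lesssim i^{-2}$.
\end{proof}

\begin{lem}\label{lem:V}
The product defining $V_i$ converges almost surely and in $L^2$, and $\E V_i=1$. For $1\le i<k$,
\begin{equation}\label{eq:thetaV}
\theta_{ik}^2=\kappa k^{-2\beta}b_iV_i+O_2\bigl(i^{2\beta-2}k^{-2\beta-1/2}\bigr).
\end{equation}
Moreover, for any real numbers $w_i$,
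\begin{equation}\label{eq:weights}
\Bigl\Vert\sum_iw_i(V_i-1)\Bigr\Vert_2\lesssim\Bigl(\sum_iw_i^2\Bigr)^{1/2}+\sum_i|w_i|\,i^{-1/2},
\end{equation}
and the series converges in $L^2$ whenever the right side is finite.
\end{lem}

\begin{proof}
For $k\ge2$, let $W_k:=\prod_{t\ge k}(1-\psi_t)^2/\E(1-\psi_t)^2$. The partial products form a martingale with mean one. By~\eqref{eq:P}, their second moments converge to $\kappa_4P_2(k)^2/(\kappa_2^2P_4(k))=1+O(1/k)$. So the product converges almost surely and in $L^2$, with $\E W_k=1$ and $W_k=1+O_2(k^{-1/2})$. We have $V_i=X_iW_{i+1}$, where $X_i:=\psi_i^2/\E\psi_i^2$ is independent of $W_{i+1}$. In particular $\E V_i=1$.

The definitions give $P_2(k)b_iV_i=\theta_{ik}^2W_k$. Hence $\kappa k^{-2\beta}b_iV_i$ equals $\theta_{ik}^2$ times the independent factor $\kappa k^{-2\beta}W_k/P_2(k)=1+O_2(k^{-1/2})$. Lemma~\ref{lem:moments} now yields~\eqref{eq:thetaV}.

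Finally, $V_i-1=(X_i-1)+X_i(W_{i+1}-1)$. The variables $X_i-1$ are independent, centered and bounded in $L^2$, while $X_i(W_{i+1}-1)=O_2(i^{-1/2})$. Orthogonality for the former and the triangle inequality for the latter prove the last two claims.
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

All errors will be reduced to the two sums
\begin{equation}\label{eq:sums}
\sum_{i<k}i^{4\beta-4}\lesssim k^{2\eps},\qquad\sum_{i<k}i^{2\beta-5/2}\lesssim k^{\eps}.
\end{equation}
If $\beta\le1/2$, both are bounded. If $1/2<\beta<1$, their terms are at most $i^{2\eps-1}$ and $i^{\eps-1}$, respectively. In this section $k$ is fixed, and sums run over $i$ and $j$ only.

\subsection{Averaging over the edges}
Listing the edges in~\eqref{eq:Lambda} by their younger endpoint gives
\[
\Lambda_k=m(m-1)\sum_{j=2}^{k-1}\sum_{\ell=1}^m\theta_{v(j,\ell),k}\,\theta_{jk}.
\]
Given $\bpsi$, the summands are independent. Bound their conditional variances by their conditional second moments, and apply H\"older's inequality with Lemma~\ref{lem:moments}. This gives
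\[
\E\var(\Lambda_k\mid\bpsi)\lesssim\sum_{i<j<k}\E\bigl(\theta_{ij}\theta_{ik}^2\theta_{jk}^2\bigr)
\lesssim k^{-4\beta}\sum_{i<j<k}i^{3\beta-3}j^{\beta-2}
\lesssim k^{-4\beta}\sum_{i<k}i^{4\beta-4}.
\]
By~\eqref{eq:sums}, we may therefore replace $\Lambda_k$ by $\E(\Lambda_k\mid\bpsi)$:
\begin{equation}\label{eq:step1}
\Lambda_k=m^2(m-1)\sum_{i<j<k}\theta_{ij}\theta_{ik}\theta_{jk}+O_2(k^{\eps-2\beta}).
\end{equation}

\subsection{Summing over the middle vertex}
For $i<j<k$, the definition of $\theta$ gives $(1-\psi_j)\theta_{ij}\theta_{jk}=\psi_j\theta_{ik}$. Multiplying by $\theta_{ik}$ and rearranging, we obtain
\[
\theta_{ij}\theta_{ik}\theta_{jk}=\psi_j\theta_{ik}^2+\psi_j\theta_{ij}\theta_{ik}\theta_{jk}
=\psi_j\theta_{ik}^2+O_2\bigl(i^{2\beta-2}j^{-2}k^{-2\beta}\bigr),
\]
where the error is again bounded by H\"older's inequality. Summing over $j$,
\begin{align*}
\sum_{j=i+1}^{k-1}\theta_{ij}\theta_{ik}\theta_{jk}
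&=\theta_{ik}^2\sum_{j=i+1}^{k-1}\psi_j+O_2\bigl(i^{2\beta-3}k^{-2\beta}\bigr)\\
&=\beta\,\theta_{ik}^2\log(k/i)+O_2\bigl(i^{2\beta-5/2}k^{-2\beta}\bigr)\\
&=\beta\kappa\,k^{-2\beta}b_iV_i\log(k/i)+O_2\bigl(i^{2\beta-5/2}k^{-2\beta}\bigr).
\end{align*}
The second line uses $\norm{XY}_2\le\norm{X}_4\norm{Y}_4$ and both bounds of Lemma~\ref{lem:moments}. The third uses~\eqref{eq:thetaV} and $\log(k/i)\le\sqrt{k/i}$. Now sum over $i<k$, apply~\eqref{eq:sums}, and substitute into~\eqref{eq:step1}. \qed

\section{Distributional convergence for positive $\delta$}\label{sec:pos}

Here $\eps=\beta-1/2=\delta/(2c)\in(0,1/2)$. We first show that the compensator is nearly deterministic, and that a vertex rarely creates more than one triangle.

\begin{lem}\label{lem:rate}
If $\delta>0$, then $\sum_{k\ge3}\norm{\Lambda_k-\gamma^2/k}_2<\infty$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:weights} with $w_i=b_i\log(k/i)\lesssim i^{2\beta-2}\log k$ for $i<k$. By~\eqref{eq:sums}, this gives $L_k=\E L_k+O_2(k^\eps\log k)$. Next, the function $x^{2\eps-1}\log(k/x)$ decreases on $(0,k]$. Its integral over $(0,k]$ is $k^{2\eps}/(2\eps)^2$, and its integral over $(0,1]$ is $O(\log k)$. Hence~\eqref{eq:b} yields
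\[
\kappa\,\E L_k=\beta(\beta+1/c)\sum_{i<k}i^{2\eps-1}\log(k/i)+O(\log k)
=\frac{\beta(\beta+1/c)}{(2\eps)^2}\,k^{2\eps}+O(\log k).
\]
Since $2\beta=1+2\eps$ and $m^2(m-1)\beta^2(\beta+1/c)/(2\eps)^2=\gamma^2$, Theorem~\ref{thm:expansion} becomes $\Lambda_k=\gamma^2/k+O_2(k^{-1-\eps}\log k)$.
\end{proof}

\begin{lem}\label{lem:double}
If $\delta>0$, then $\sum_{k\ge3}\pr(\xi_k\ge2)<\infty$.
\end{lem}

\begin{proof}
If $\xi_k\ge2$, the graph contains a union $H$ of two distinct triangles with youngest vertex $k$. This multigraph has at most six edges and at most four vertices besides $k$, all adjacent to $k$. Every degree in $H$ is at least two. Some degree is at least three, since otherwise $H$ would be a single cycle.

Fix such an $H$, and let $i$ be its oldest vertex. There are at most $m^6$ ways to assign distinct variables $v(j,\ell)$ to its edges. Conditional independence and H\"older's inequality therefore give
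\[
\pr(H\text{ is present})\lesssim\E\prod_{uj\in E(H)}\theta_{uj}
\lesssim\prod_{uj\in E(H)}(uj)^{-1/2}(u/j)^{\eps},
\]
where edges are written with $u<j$ and repeated according to multiplicity. Keep the factor $(u/j)^\eps\le1$ only for one edge $ik$. By the degree bounds and $\eps<1/2$, the last product is at most
\[
(i/k)^\eps\prod_{u\in V(H)}u^{-\deg_H(u)/2}\le(i/k)^\eps\,i^{-1/2}\prod_{u\in V(H)}\frac1u\le k^{-\eps}\prod_{u\in V(H)}\frac1u.
\]
Each vertex set carries boundedly many such $H$. Summing over the vertices other than $k$ gives $\pr(\xi_k\ge2)\lesssim k^{-1-\eps}(\log k)^4$.
\end{proof}

We will also use the $L^1$ Berry--Esseen inequality \cite[Theorem~1.1]{Gol10}. It states that if $Y_1,\dots,Y_N$ are independent and centered, with $\sigma^2=\sum_k\E Y_k^2\in(0,\infty)$, then
\begin{equation}\label{eq:BE}
\dw\Bigl(\sum_kY_k,\,\sigma Z\Bigr)\le\sigma^{-2}\sum_k\E|Y_k|^3.
\end{equation}

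\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta>0$]
We start with the variance. We have $0\le\E\xi_k^2-\E\Lambda_k\le m^6\,\pr(\xi_k\ge2)$, and Lemma~\ref{lem:rate} implies $\sum_k\E\Lambda_k^2<\infty$. So~\eqref{eq:M} and the two lemmas give $\E M_n^2=\gamma^2\log n+O(1)$. Also $T_n-\E T_n=M_n+O_2(1)$, by~\eqref{eq:doob} and Lemma~\ref{lem:rate}. Thus $\var(T_n)/s_n^2\to\gamma^2$.

For the normal approximation, put $I_k:=\min\{\xi_k,1\}$ and $p_k:=\E(I_k\mid\cF_{k-1})$. Take variables $\eta_k$ that are uniform on $(0,1)$ and independent of each other and of everything else. Set
\[
U_k:=\begin{cases}p_k\eta_k,&\text{if }I_k=1,\\ p_k+(1-p_k)\eta_k,&\text{if }I_k=0.\end{cases}
\]
Conditionally on $\cF_{k-1}$ and $\eta_3,\dots,\eta_{k-1}$, which determine $U_3,\dots,U_{k-1}$, the variable $U_k$ is uniform on $(0,1)$. Therefore the $U_k$ are independent, and so are the Bernoulli variables $B_k:=\mathbf{1}\{U_k\le\gamma^2/k\}$.

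Almost surely $I_k=\mathbf{1}\{U_k\le p_k\}$, so $\E|I_k-B_k|\le\E|p_k-\gamma^2/k|$. Since $\Lambda_k-p_k=\E(\xi_k-I_k\mid\cF_{k-1})\ge0$, we get
\[
\E|\xi_k-B_k|\le2\,\E(\xi_k-I_k)+\E|\Lambda_k-\gamma^2/k|
\le2m^3\,\pr(\xi_k\ge2)+\norm{\Lambda_k-\gamma^2/k}_2.
\]
The right side is summable by the two lemmas. Hence $S_n:=\sum_{k=3}^nB_k$ satisfies $\E|T_n-S_n|\lesssim1$.

Let $\sigma_n^2:=\var(S_n)=\gamma^2\log n+O(1)$. Because $\E|B_k-\E B_k|^3\le\var(B_k)$, inequality~\eqref{eq:BE} gives $\dw(S_n-\E S_n,\sigma_nZ)\le1$; this is trivial if $\sigma_n=0$. By the triangle inequality,
\[
\dw(T_n-\E T_n,\,\gamma s_nZ)\le2\,\E|T_n-S_n|+1+|\sigma_n-\gamma s_n|\lesssim1.
\]
Dividing by $\gamma s_n$ proves (i).
\end{proof}

\section{Distributional convergence for non-positive $\delta$}\label{sec:nonpos}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta\le0$]
Now $\eps=0$, and $b_i\lesssim i^{2\beta-2}\le1/i$ by~\eqref{eq:b}. By Lemma~\ref{lem:V}, the series $\Xi:=\sum_{i\ge1}b_i(V_i-1)$ converges in $L^2$. Applying~\eqref{eq:weights} with $w_i=b_i\log\min\{i,k\}\lesssim(\log i)/i$, we find
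\[
L_k-\E L_k=\Xi\log k-\sum_{i\ge1}w_i(V_i-1)=\Xi\log k+O_2(1).
\]
Since $\gamma=m^2(m-1)\kappa$, Theorem~\ref{thm:expansion} gives
\[
\Lambda_k-\E\Lambda_k=\gamma\beta k^{-2\beta}\bigl(\Xi\log k+O_2(1)\bigr),\qquad
\E\Lambda_k=\gamma\beta k^{-2\beta}\bigl(\E L_k+O(1)\bigr).
\]
For $\delta<0$ we have $1-2\beta=|\delta|/c$ and $\beta/(1-2\beta)=m/|\delta|-1$. Comparison with integrals thus shows, both for $\delta<0$ and for $\delta=0$, that
\begin{equation}\label{eq:sn}
\beta\sum_{k=3}^nk^{-2\beta}\log k=s_n+O\Bigl(\frac{s_n}{\log n}\Bigr),\qquad
\sum_{k=3}^nk^{-2\beta}\lesssim\frac{s_n}{\log n}.
\end{equation}
Summing over $k$ and using~\eqref{eq:doob} and~\eqref{eq:M}, we arrive at
\begin{equation}\label{eq:final}
\norm{\frac{T_n-\E T_n}{\gamma s_n}-\Xi}_2\lesssim\frac1{\log n}+\frac{\sqrt{\E T_n}}{s_n}.
\end{equation}

If $\delta=0$, then $\E L_k\lesssim(\log k)^2$, so $\E T_n\lesssim(\log n)^3$. The right side of~\eqref{eq:final} is then $O(1/\sqrt{\log n})$. Since $\dw(X,Y)\le\norm{X-Y}_2$, this proves (ii).

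If $\delta<0$, then $b:=\sum_ib_i$ and $\sum_ib_i\log i$ are finite, so $\E L_k=b\log k-\sum_iw_i=b\log k+O(1)$. By~\eqref{eq:sn},
\[
\frac{\E T_n}{\gamma s_n}=b+O\Bigl(\frac1{\log n}\Bigr).
\]
As $s_n$ grows polynomially, the right side of~\eqref{eq:final} is $O(1/\log n)$. Since $\Xi+b=\sum_ib_iV_i$, this proves (iii).

In both cases \eqref{eq:final} implies $\var(T_n)/s_n^2\to\gamma^2\var(\Xi)<\infty$. It remains to check that $\Xi$ is not constant. Only $V_1$ and $V_2$ depend on $\psi_2$, so
\[
\E(\Xi\mid\psi_2)=\frac{(1-\psi_2)^2+\psi_2^2}{\E(1-\psi_2)^2}-b_1-b_2.
\]
This is not almost surely constant, because $\psi_2$ has a density. Hence $\var(\Xi)>0$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Mode of convergence}
For $\delta\le0$ the proof gives more than Wasserstein bounds. In the urn construction, the normalized count and its limit are defined on the same space, and the rates in (ii) and (iii) hold for the $L^2$ norm of their difference.

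\subsection{Optimality}
It is asked in~\cite{DT26} whether the rate in (i) is optimal. It is, because $T_n$ is an integer; compare the argument for the Kolmogorov distance in~\cite{BHJL23}. Indeed, let $h(x)$ be the distance from $x$ to the lattice $(\mathbb{Z}-\E T_n)/(\gamma s_n)$. This function is $1$-Lipschitz and vanishes at the normalized count, whereas $\E h(Z)\gtrsim1/s_n$. We make no claim of optimality for the rates in (ii) and (iii).

\begin{thebibliography}{BBCS14}

\bibitem[BA99]{BA99}
A.-L. Barab\'asi and R. Albert.
\newblock Emergence of scaling in random networks.
\newblock \emph{Science}, 286:509--512, 1999.

\bibitem[BBCS14]{BBCS14}
N. Berger, C. Borgs, J.~T. Chayes, and A. Saberi.
\newblock Asymptotic behavior and distributional limits of preferential attachment graphs.
\newblock \emph{Ann. Probab.}, 42(1):1--40, 2014.

\bibitem[BHJL23]{BHJL23}
J. Bj\"orklund, C. Holmgren, S. Janson, and T.~Y.~Y. Lo.
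\newblock Approximation of subgraph counts in the uniform attachment model.
\newblock arXiv:2311.04184, 2023.

\bibitem[BR03]{BR03}
B. Bollob\'as and O. Riordan.
\newblock Mathematical results on scale-free random graphs.
\newblock In \emph{Handbook of Graphs and Networks}, pages 1--34. Wiley-VCH, 2003.

\bibitem[DT26]{DT26}
P.~S. Dey and G. Terlov.
\newblock Limiting distributions of triangle counts in linear preferential attachment models.
\newblock arXiv:2605.28776, 2026.

\bibitem[EN11]{EN11}
N. Eggemann and S.~D. Noble.
\newblock The clustering coefficient of a scale-free random graph.
\newblock \emph{Discrete Appl. Math.}, 159(10):953--965, 2011. Numbering as in arXiv:0804.3032.

\bibitem[GS19]{GS19}
A. Garavaglia and C. Stegehuis.
\newblock Subgraphs in preferential attachment models.
\newblock \emph{Adv. in Appl. Probab.}, 51(3):898--926, 2019.

\bibitem[Gol10]{Gol10}
L. Goldstein.
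\newblock Bounds on the constant in the mean central limit theorem.
\newblock \emph{Ann. Probab.}, 38(4):1672--1689, 2010.

\bibitem[vdH24]{vdH24}
R. van der Hofstad.
\newblock \emph{Random Graphs and Complex Networks, Volume 2}.
\newblock Cambridge University Press, 2024.

\bibitem[ORS13]{ORS13}
L. Ostroumova, A. Ryabchenko, and E. Samosvat.
\newblock Generalized preferential attachment: tunable power-law degree distribution and clustering coefficient.
\newblock In \emph{Algorithms and Models for the Web Graph}. Springer, 2013. arXiv:1205.3015.

\bibitem[Ser75]{Ser75}
R.~J. Serfling.
\newblock A general Poisson approximation theorem.
\newblock \emph{Ann. Probab.}, 3(4):726--731, 1975.

\end{thebibliography}

\end{document}
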